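# Real multisecant lines to complete intersections

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $K$ is a local field of characteristic $0$, and all polynomials have coefficients in $K$. The main case is $K=\mathbb R$.

By a formula of Cayley [Cay] (see also [LB]), a smooth curve of degree $D$ and genus $\gamma$ in $\mathbb P^3$ is expected to have
$$\frac{(D-2)(D-3)^2(D-4)}{12}-\frac{\gamma(D^2-7D+13-\gamma)}{2}$$
quadrisecant lines. Fulton [Ful] asked how many of the solutions of an enumerative problem can be real. We answer this question for the multisecant lines of complete intersections, for every order of secancy, dimension and multidegree: all the solutions can be real.

### 1.1. Statement of the main theorem

Fix $n\ge2$ and $m\ge1$. Let $G$ be the Grassmannian of lines in $\mathbb P^n$, and let $\mathcal M$ be the variety of tuples $(\ell,p_1,\dots,p_m)$ with $\ell\in G$ and $p_i\in\ell$. For $1\le j\le c$, fix a degree $d_j\ge1$ and a subset $I_j\subset\{1,\dots,m\}$ with $|I_j|\le d_j+1$. Assume that
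$$\sum_j|I_j|=2n-2+m=\dim\mathcal M.$$

Let $V=\bigoplus_jH^0(\mathbb P^n,\mathcal O(d_j))$. For $F=(F_1,\dots,F_c)\in V$, let $Z(F)\subset\mathcal M$ be the scheme on which each $F_j|_\ell$ vanishes along the divisor $\sum_{i\in I_j}p_i$.

This is the zero scheme of a section of a vector bundle generated by $V$. Hence, for general $F$, it is finite and reduced, and it avoids any given proper closed subset of $\mathcal M$. Let $N$ be its degree, which is computed in Proposition 2.3.

**Theorem 1.1.** *There is a nonempty open subset of $V(K)$, for the topology of $K$, on which $Z(F)$ consists of $N$ distinct $K$-rational points.*

**Remark 1.2.** Schubert conditions on $\ell$ are already allowed. To make $\ell$ meet a linear space, add a marked point on which several linear equations vanish. To put $\ell$ in a hyperplane, take $d_j=1$ and $|I_j|=2$.

The following result is a consequence.

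**Theorem 1.3.** *Let $2\le c<n$ and $2\le m\le\min(d_1,\dots,d_c)$. Fix types of Schubert conditions on lines, of total codimension $2n-2-(c-1)m\ge0$. Then there are a smooth real complete intersection $X\subset\mathbb P^n$ of multidegree $(d_1,\dots,d_c)$ and real flags with the following properties:*

1. *The number of complex $m$-secant lines to $X$ satisfying the Schubert conditions is the generic one.*
2. *All these lines are real, and each meets $X$ in $m$ distinct real points.*

*Given a finite set $S$ of primes, one can choose $X$ and the flags over $\mathbb Q$, in such a way that these lines and points are also rational over $\mathbb Q_p$ for every $p\in S$.*

### 1.2. Some examples

**Example 1.4.** Consider curves of type $(a,b)$ in $\mathbb P^3$, with $a,b\ge4$. Write $a_4=a(a-1)(a-2)(a-3)$ and $\theta(a)=a(6a^2-19a+12)$. Proposition 2.3 gives
$$\frac{1}{24}\Bigl(2a_4b_4+a_4\theta(b)+b_4\theta(a)+6ab(a-2)(a-3)(b-2)(b-3)\Bigr)$$
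quadrisecants. For the types $(4,4)$, $(4,5)$ and $(5,5)$, this is $320$, $1275$ and $4775$, in agreement with Cayley's formula. By Theorem 1.3, all of them can be real.

Replacing both surfaces by unions of planes does not prove this. The resulting isolated transversals to four lines account only for the term $2a_4b_4/24$, which is $48$ of the $320$ lines in type $(4,4)$.

**Example 1.5.** A general complete intersection of codimension two in $\mathbb P^n$, with both degrees at least $2n-2$, has finitely many $(2n-2)$-secant lines. All of them can be real. For $n=4$, these are the $6$-secants of a surface.

**Example 1.6.** Theorem 1.1 also covers mixed problems, such as lines that are bisecant to two complete intersection curves in $\mathbb P^3$. In the extreme case $|I_j|=d_j+1$, the condition says that $\ell$ lies on $\{F_j=0\}$. For a cubic surface, one recovers the classical fact that the $27$ lines can be real.

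### 1.3. Strategy of the proof

When all the $d_j$ equal $1$, Theorem 1.1 over $\mathbb R$ is Sottile's theorem [Sot] that the Schubert calculus of lines is fully real. Vakil [Vak] extended that theorem to all Grassmannians and to other fields, and Mukhin, Tarasov and Varchenko [MTV] gave explicit real configurations. Among nonlinear problems, the best known positive answer to Fulton's question is for the $3264$ conics tangent to five conics [RTV]. Lower bounds for the number of real lines on a hypersurface are proved in [FK] and [OT].

The answer can also be negative. Klein [Kle] showed that at most one third of the flexes of a real plane curve are real. So Theorem 1.1 would be false if one could force the marked points to coincide. Our method is specific to lines, and we prove nothing about linear spaces of higher dimension.

We repeatedly write a polynomial as $g=Lg'+\epsilon g''$, with $L$ linear and $\epsilon$ small. This degeneration is classical. Harnack [Har] used it to construct real curves, and Katz [Kat] used it to study lines on quintics. Arguing by induction along degenerations with reduced limits follows [Sot] and [Vak].

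The difficulty comes from lines that tend to the hyperplane $\{L=0\}$. Such a line retains a new unknown, the linear form $z=L/\epsilon$, and repeating the degeneration nests these unknowns inside one another. The innermost one can eventually be traded for the choice of a root of a binary form. We arrange that this form has all its roots in $K$, and the induction then closes.

Section 2 computes $N$ and establishes the identities that will show that no solution is lost. Section 3 sets up the induction and treats linear problems. Section 4 eliminates the equations $F_j$ one at a time and proves the theorems.

## 2. The number of solutions

### 2.1. Notation

Let $\sigma_b\in A^b(G)$ be the class of lines meeting a linear space of codimension $b+1$, with $\sigma_0=1$ and $\sigma_{-1}=0$. Put $\sigma=\sigma_1$, and let $\tau\in A^2(G)$ be the class of lines in a hyperplane. We shall use Pieri's formula in the form
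$$\sigma_a\sigma_b=\sigma_{a+b}+\tau\,\sigma_{a-1}\sigma_{b-1}\qquad(a,b\ge0).\tag{1}$$

Let $\psi_i\in A^1(\mathcal M)$ be the pullback of the hyperplane class by $p_i$. We recall the following standard facts.

- The squarefree monomials in the $\psi_i$ form a basis of $A^*(\mathcal M)$ over $A^*(G)$, and $\psi_i(\sigma-\psi_i)=\tau$.
- The divisor $\{p_i=p_j\}$ has class $\psi_i+\psi_j-\sigma$.
- Forgetting $p_i$ sends $\psi_i^b$ to $\sigma_{b-1}$.

We write $E_t(I)$ for the $t$-th elementary symmetric polynomial in $(\psi_i)_{i\in I}$. We also put $\kappa^{(t)}=\kappa(\kappa+1)\cdots(\kappa+t-1)$, with $\kappa^{(0)}=1$.

### 2.2. A continuant

Let $e\ge-1$, $0\le s\le e+1$ and $t\ge0$. Consider descending paths of integers from $s$ to $t$, with two kinds of steps:
$$i\to i-1\ \text{ of weight }(e-i+1)\sigma,\qquad i\to i-2\ \text{ of weight }(i-1)(e-i+2)\tau.$$
Let $C_e(s,t)$ be the sum over these paths of the product of the weights. Thus $C_e(s,s)=1$, and $C_e(s,t)=0$ for $t>s$.

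**Lemma 2.1.** *For $s\ge1$ and $t\ge1$,*
$$C_e(s,t)=C_{e-1}(s-1,t-1)+\tau\sum_{k\ge0}(e-k)\,C_{e-1}(s-1,k+1)\,C_e(k,t),\tag{2}$$
$$C_e(s,0)=e\sigma\,C_{e-1}(s-1,0)+\tau\sum_{k\ge0}(e-k)\,C_{e-1}(s-1,k+1)\,C_e(k,0).\tag{3}$$

*Proof.* Compare a step for the parameter $e$ with the same step, shifted down by one, for the parameter $e-1$. Short steps have equal weights. The weight of the long step $k+2\to k$ exceeds the shifted weight by $(e-k)\tau$.

Write each long weight as the shifted weight plus this excess, and expand. The terms that never use the excess sum to $C_{e-1}(s-1,t-1)$. Sorting the other terms by their first use of the excess gives (2).

For $t=0$, the shifted weight of the step $2\to0$ is zero. So a nonzero term that never uses the excess ends with the step $1\to0$, of weight $e\sigma$. This gives (3). ∎

For a set $I$ of marked points with $\kappa:=e+1-|I|\ge0$, put
$$\Phi_e(s,I)=\sum_{t\ge0}\kappa^{(t)}\,C_e(s,\kappa+t)\,E_t(I).$$
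When $\kappa=0$, this is $C_e(s,0)$.

**Lemma 2.2.** *If $s\ge1$ and $|I|\le e$, then*
$$\Phi_e(s,I)=\Phi_{e-1}(s-1,I)+\sum_{i\in I}\psi_i\,\Phi_{e-1}(s-1,I\setminus\{i\})+\tau\sum_{k\ge0}(e-k)\,C_{e-1}(s-1,k+1)\,\Phi_e(k,I).\tag{4}$$

*Proof.* We have $\sum_{i\in I}\psi_iE_{t-1}(I\setminus\{i\})=tE_t(I)$ and $(\kappa-1)^{(t)}+t\kappa^{(t-1)}=\kappa^{(t)}$ for $t\ge1$. So the first two terms on the right add up to
$$\sum_t\kappa^{(t)}\,C_{e-1}(s-1,\kappa+t-1)\,E_t(I).$$
Now apply (2), with $\kappa+t\ge1$ in place of $t$. ∎

### 2.3. The degree of $Z(F)$

**Proposition 2.3.** *One has*
$$N=\int_{\mathcal M}\prod_j\Phi_{d_j}(d_j+1,I_j).$$

*Proof.* Fix $d$. For $k\le d+1$, let $\Theta_k$ be the top Chern class of the bundle with fibre $H^0(p_1+\dots+p_k,\mathcal O(d))$. We must show that $\Theta_k=\Phi_d(d+1,\{1,\dots,k\})$.

Adding one point to the divisor gives
$$\Theta_{k+1}=\Theta_k\Bigl(d\psi_{k+1}-\sum_{i\le k}[p_i=p_{k+1}]\Bigr)=\Theta_k\Bigl((d-k)\psi_{k+1}+\sum_{i\le k}(\sigma-\psi_i)\Bigr).$$
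By symmetry, $\Theta_k=\sum_ta_{k,t}E_t(\{1,\dots,k\})$ with $a_{k,t}\in A^*(G)$. Comparing the coefficients of $\psi_1\cdots\psi_t\psi_{k+1}$, and then the constant coefficients, we obtain
$$a_{k+1,t+1}=(d-k)a_{k,t},\qquad a_{k+1,0}=k\sigma\,a_{k,0}+k\tau\,a_{k,1}.$$
Hence
$$a_{k+1,0}=k\sigma\,a_{k,0}+k(d+1-k)\tau\,a_{k-1,0}.$$
Sorting paths by their last step shows that $C_d(d+1,d+1-k)$ satisfies the same recurrence, with the same initial values. Therefore $a_{k,0}=C_d(d+1,d+1-k)$. Finally,
$$a_{k,t}=(d+1-k)^{(t)}a_{k-t,0},$$
which is the required formula. ∎

## 3. Problems and reductions

### 3.1. Definitions

We must enlarge the class of enumerative problems under consideration.

A *problem* is a system of algebraic equations, with as many equations as unknowns. It depends on finitely many *data*, which are homogeneous polynomials of prescribed degrees on $\mathbb P^n$. Some of the linear data are called *letters*. The unknowns are:

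- a line $\ell$;
- the marked points $p_1,\dots,p_m$ on $\ell$, and possibly some *auxiliary* points on $\ell$;
- some homogeneous forms on $\ell$.

In equations, the data are restricted to $\ell$. Unknown forms denoted by $y$ or $z$ are linear and are required to be nonzero. Unknown forms denoted by $h$ or $h'$ are required to be *split*. This means that they are nonzero and that their roots are simple and $K$-rational. By convention, the only form of degree $-1$ is $0$, and it is split. A problem may also require that a datum be split on $\ell$.

The *linear part* of a problem consists of equations of two kinds:

- $L|_\ell=0$, in which case the letter $L$ is *dead*;
- $L(p)=0$, in which case the letter $L$ is *attached* to the point $p$.

Each letter occurs at most once in the linear part. Suppose that $a$ letters are dead and that $b_p$ letters are attached to each point $p$. The *class* of the problem $\mathcal P$ is
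$$[\mathcal P]=\tau^a\prod_{i=1}^m\psi_i^{\,b_{p_i}}\prod_{p\text{ auxiliary}}\sigma_{b_p-1}\in A^*(\mathcal M).$$
It depends only on the linear part.

A *solution* is a $K$-point of the system which satisfies the requirements above, and at which:

- the Jacobian matrix is invertible;
- all the points, marked or auxiliary, are distinct;
- every letter that occurs in the problem and is not dead is nonzero on $\ell$.

There are finitely many solutions. By the implicit function theorem, they persist under small changes of the data or of the equations.

We consider finite families of problems sharing the same data. A family $(\mathcal P_\alpha)$ *reduces* to a family $(\mathcal P_{\alpha\beta})$, in which repetitions are allowed, if the following holds. For every choice of data for the second family, there is a choice of data for the first such that, for every $\alpha$,
$$\#\{\text{solutions of }\mathcal P_\alpha\}\ \ge\ \sum_\beta\#\{\text{solutions of }\mathcal P_{\alpha\beta}\}.$$
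We call the $\mathcal P_{\alpha\beta}$ the *outcomes* of $\mathcal P_\alpha$. Reductions can be composed, and outcomes can always be discarded.

**Remark 3.1.** In proving a reduction, we start from finitely many solutions of the outcomes, and we may first perturb the data slightly. Suppose that a datum occurs in no equation of some outcome. Perturbing it does not move the solutions of that outcome. So we may assume that it is nonzero on their lines, and at any given points of these lines. Such conditions are open, so finitely many of them can be arranged one after another. Below, the words "we may assume" refer to this remark.

### 3.2. Linear problems

A problem is *linear* if it consists of its linear part alone.

**Proposition 3.2.** *For every finite family of linear problems, one can choose the letters so that each problem $\mathcal P$ of the family has at least $\int_{\mathcal M}[\mathcal P]$ solutions.*

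The same letters may be grouped differently in different problems. For this reason the statement is not formally contained in [Sot], although the proof is of the same kind.

*Proof.* Here we treat all points alike, so that the number to be reached is $\int_G\tau^a\prod_p\sigma_{b_p-1}$. We argue by induction on $n\ge1$.

For $n=1$, this number is zero unless no letter is dead and each point carries exactly one letter. In that case it is $1$, and it suffices to choose letters with distinct zeros.

Let $n\ge2$, and let $H_1,\dots,H_M$ be the letters. Introduce a new letter $H_0$. For $i=1,\dots,M$ in turn, substitute
$$H_i=H_0+\epsilon H_i',$$
with $\epsilon\ne0$ small. Problems in which $H_i$ does not occur are unchanged. For the others, there are four cases.

1. *$H_0$ does not occur.* The outcome is obtained by replacing $H_i$ by $H_0$.

2. *$H_0$ is dead, or $H_0$ and $H_i$ are attached to the same point.* Replacing $H_i$ by $H_i'$ gives an equivalent system, which we take as the outcome.

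3. *$H_0$ is attached to $p$, and $H_i$ is dead.* The equations are equivalent to $H_0+\epsilon H_i'=0$ on $\ell$ and $H_i'(p)=0$. In the outcome, obtained at $\epsilon=0$, the letter $H_0$ is dead and $H_i'$ is attached to $p$.

4. *$H_0$ is attached to $p$, and $H_i$ is attached to another point $p'$.* At $\epsilon=0$, the equations are $H_0(p)=H_0(p')=0$. We take two outcomes. In the first, $p$ and $p'$ are identified. In the second, $H_0$ is dead, and $p$ and $p'$ keep their other letters. Near a solution of either outcome, the system at $\epsilon=0$ is equivalent to that outcome, so the solution persists. We may assume that $H_i'$ vanishes at neither point. Then the deformed solutions have $p\ne p'$, and $H_0$ and $H_i$ are nonzero on their lines. Solutions coming from the two outcomes are distinct, since their limits are.

In each case we have a reduction, and the total class on $G$ is preserved. In the last case, this is formula (1).

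At the end, consider a problem in which $H_0$ is not dead. Every letter occurring in it is attached to the same point as $H_0$. Either there is another point, which carries no letter, or there is a single point carrying $2n-1$ letters. The class is zero in both cases, since $\sigma_{-1}=\sigma_{2n-2}=0$. We discard such problems.

The remaining problems are linear problems in the hyperplane $\{H_0=0\}$. The induction hypothesis applies to them. ∎

## 4. Elimination of an equation

### 4.1. Statement

Let $g$ be a datum of degree $e\ge-1$, and let $\mathbf L$ be a finite ordered list of letters. We consider five ways in which $g$ may occur in a problem. In the first three, $u$ is a product of $s$ letters with $0\le s\le e+1$, and $h$ is an unknown split form of degree $e-s$ that occurs nowhere else.

- **(Id)** The problem contains the identity $g+uh=0$ on $\ell$.
- **(Ev)** The problem contains the equations $(g+uh)(p_i)=0$ for $i\in I$, where $|I|\le e$.
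- **(Tl)** The problem involves $g$, $h$ and an unknown $y$ only through the form $H=y(g+uh)$.
- **(Pt)** The problem contains the equation $g(p)=0$. Here $p$ is an auxiliary point, whose only other occurrence is one attachment of a letter not in $\mathbf L$.
- **(Sp)** The problem requires that $g$ be split on $\ell$.

Since the marked points are distinct, the equations of (Ev) with $|I|=e+1$ are equivalent to (Id), and we shall read them as (Id).

A problem is *adapted* to $(g,\mathbf L)$ if $g$ does not occur in it, or if $g$ occurs in exactly one of these ways, nowhere else, and the following two conditions hold.

**(a)** In the first three types, $u$ is the product of the first $s$ letters of $\mathbf L$ that are not dead. These letters occur nowhere else.

**(b)** Each other letter of $\mathbf L$ occurs at most in the linear part. If it is attached to a point, that point is auxiliary and occurs only in the linear part.

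**Proposition 4.1.** *A finite family of problems adapted to $(g,\mathbf L)$ reduces to a family in which $g$ no longer occurs. Problems not involving $g$ are unchanged. The outcomes of any other problem $\mathcal P$ differ from $\mathcal P$ only in their linear parts and in the following way.*

1. *In types* (Id), (Ev), (Pt) *and* (Sp), *the condition on $g$ is deleted, together with $h$ when it is present. The classes of the outcomes add up to $[\mathcal P]$ times, respectively,*
$$C_e(s,0),\qquad\Phi_e(s,I),\qquad e\sigma,\qquad1.$$

2. *In type* (Tl), *the form $H$ is replaced by $u_kh'$ for some $0\le k<s$. Here $u_k$ is the product of the first $k$ letters of $\mathbf L$ that are not dead in the outcome, and $h'$ is a new unknown split form of degree $e+1-k$. The classes of the outcomes with a given $k$ add up to*
$$(e+1-k)\,C_e(s,k+1)\,[\mathcal P].$$

*Moreover, the letters of $u_k$ occur nowhere else and, except in type* (Ev), *the other letters of $\mathbf L$ still satisfy* (b). *New letters may be attached to auxiliary points. The letters outside $\mathbf L$ keep their roles, up to identifications of auxiliary points. An auxiliary point that still occurs outside the linear part keeps exactly the letters it had.*

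### 4.2. Proof of Proposition 4.1

We argue by induction on the length of $\mathbf L$. The last paragraph of the statement will be preserved by each operation below, as one sees directly from its description.

**Preliminary cases.** Suppose that $s=0$. In type (Id), we eliminate the unknown $h=-g$, and the problem becomes one of type (Sp). In types (Ev) and (Tl), the asserted classes are zero, and we discard the problem.

Suppose that $e\le0$. We discard a problem of type (Pt). We delete a condition of type (Sp): it is empty if $e=-1$, and we may assume that it holds if $e=0$.

From now on, $s\ge1$ in the first three types and $e\ge1$ in the last two.

**The empty list.** If $\mathbf L$ is empty, only the types (Pt) and (Sp) remain. Take $g=M_1\cdots M_e$, where the $M_i$ are new letters.

A problem of type (Pt) has $e$ outcomes, obtained by attaching one of the $M_i$ to $p$. We may assume that the other $M_j$ do not vanish at $p$, so these give distinct solutions of the original problem. Each outcome has class $\sigma[\mathcal P]$.

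In type (Sp), we may assume that the $M_i$ have distinct zeros on $\ell$, and the condition holds.

**The inductive step.** Write $\mathbf L=(L,\mathbf L')$. In all the problems of the family, substitute
$$g=Lg'+\epsilon g'',$$
where $g'$ and $g''$ are new data of degrees $e-1$ and $e$, and $\epsilon\ne0$ is small.

For each type, we list outcomes whose solutions give solutions of $\mathcal P$ for small $\epsilon$. These outcomes are adapted to $(g',\mathbf L')$. We apply the induction hypothesis to $g'$ in the whole family. The resulting problems are adapted to $(g'',\mathbf L')$, and we then apply the induction hypothesis to $g''$. In each case, we compute the total class after both applications.

If $L$ is dead in $\mathcal P$, then $g=\epsilon g''$ on $\ell$. After rescaling $h$ and $y$, the problem is the same as the one with $g''$ in place of $g$. We take this as the only outcome, and the assertion follows from the induction hypothesis for $g''$.

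Assume now that $L$ is not dead. In the first three types, write $u=Lu'$ and $f=g'+u'h$. Then
$$g+uh=Lf+\epsilon g''.\tag{5}$$
When $e=0$, we have $f=0$ and $s=1$. Any outcome below that is of type (Tl) for $g'$ is then discarded, by the preliminary cases.

**Type (Tl).** There are three kinds of outcomes.

*(T1) Replace $H$ by $L\cdot yf$.* This is the system at $\epsilon=0$, so its solutions persist. It has type (Tl) for $g'$. Eliminating $g'$ produces the forms $u_kh'$ with $k\ge1$, where $u_k$ begins with $L$. Their total class is
$$(e+1-k)\,C_{e-1}(s-1,k)\,[\mathcal P].$$

*(T2) Make $L$ dead, and replace $H$ by $y(g''+zf)$, where $z$ is a new unknown.* Deform the equation $L|_\ell=0$ to $L|_\ell=\epsilon z$. By (5), we then have
$$y(g''+zf)=\frac{y}{\epsilon}\,(g+uh).$$
For $\epsilon\ne0$, the form $z$ is determined by $\ell$, and the deformed system is equivalent to $\mathcal P$. The letter $L=\epsilon z$ is nonzero on $\ell$. So every solution of this outcome gives a solution of $\mathcal P$.

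The outcome has type (Tl) for $g'$, through the form $zf$. Eliminating $g'$ turns $H$ into $y(g''+u_{k'}h')$, which has type (Tl) for $g''$. After eliminating $g''$, the outcomes with a given $k$ have total class
$$\tau\sum_{k'}(e-k')\,C_{e-1}(s-1,k'+1)\cdot(e+1-k)\,C_e(k',k+1)\,[\mathcal P].$$

*(T3) Replace $H$ by a new split form $h'$ of degree $e+1$, and impose $f=0$. Take $e+1$ copies of this outcome.* Neither $L$ nor $g''$ occurs in it. At a solution, we may therefore assume that $L$ has a single zero $r$ on $\ell$, and that $h'(r)\ne0$ and $g''(r)\ne0$.

For each of the $e+1$ roots of $h'$, there is a unique factorization
$$h'=y\,(g''+Lv),\qquad\deg v=e-1,$$
in which $y$ vanishes at that root. Indeed, $y$ is normalized by $y(r)g''(r)=h'(r)$, and then $h'/y-g''$ is divisible by $L$. The roots are simple and $K$-rational. So $(y,v)$ is defined over $K$ and can replace $h'$ as local coordinates.

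Deform the equation $f=0$ to $f=\epsilon v$. By (5), we then have $h'=(y/\epsilon)(g+uh)$. For $\epsilon\ne0$, the deformed system is equivalent to $\mathcal P$. Each solution of the outcome thus gives $e+1$ distinct solutions of $\mathcal P$.

The outcome has type (Id) for $g'$. It contributes to $k=0$, with total class
$$(e+1)\,C_{e-1}(s-1,0)\,[\mathcal P].$$

The three kinds of outcomes give different solutions of $\mathcal P$. As $\epsilon\to0$, the form $L|_\ell$ tends to zero only in (T2). The unknown $y$ of $\mathcal P$ stays bounded in (T1) and is unbounded in (T3). By (2), with $t=k+1$, the classes add up to the asserted value.

**Type (Id).** There are two outcomes.

*(I1) Make $L$ dead, and impose $g''+zf=0$.* As in (T2), deforming $L|_\ell=0$ to $L|_\ell=\epsilon z$ gives a system equivalent to $\mathcal P$. The outcome has type (Tl) for $g'$. Eliminating $g'$ leaves the identity $g''+u_kh'=0$, of type (Id). The total class is
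$$\tau\sum_k(e-k)\,C_{e-1}(s-1,k+1)\,C_e(k,0)\,[\mathcal P].$$

*(I2) Impose $f=0$, introduce an auxiliary point $p$, attach $L$ to $p$, and impose $g''(p)=0$.* Where $L|_\ell\ne0$, the two conditions on $p$ are equivalent to the identity $g''+Lv=0$, with an unknown form $v$ of degree $e-1$. Deform $f=0$ to $f=\epsilon v$. By (5), the deformed system is equivalent to $\mathcal P$.

This outcome has type (Id) for $g'$, and afterwards type (Pt) for $g''$. The total class is
$$e\sigma\,C_{e-1}(s-1,0)\,[\mathcal P].$$

The form $L|_\ell$ tends to zero only in (I1), so the resulting solutions are distinct. The classes add up to $C_e(s,0)[\mathcal P]$, by (3).

**Type (Ev).** By (5), the equations are
$$L(p_i)f(p_i)+\epsilon g''(p_i)=0\qquad(i\in I).$$
There are three kinds of outcomes.

*(E1) Impose $f(p_i)=0$ for all $i\in I$.* We may assume that $L(p_i)\ne0$ for all $i$. Near a solution, the system at $\epsilon=0$ is then equivalent to this outcome. The total class is $\Phi_{e-1}(s-1,I)[\mathcal P]$.

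*(E2) For one $i\in I$, attach $L$ to $p_i$, and impose $f(p_j)=0$ for $j\in I\setminus\{i\}$.* At a solution, $L$ is nonzero on $\ell$ and the points are distinct. Hence $L(p_j)\ne0$ for $j\ne i$.

Since $|I|\le e$, some polynomial of degree $e-1$ vanishes at these $p_j$ but not at $p_i$. Adding a small multiple of it to $g'$ does not move the solution, and allows us to arrange that $f(p_i)\ne0$. The system at $\epsilon=0$ is then locally equivalent to the outcome. The total class, summed over $i$, is
$$\sum_{i\in I}\psi_i\,\Phi_{e-1}(s-1,I\setminus\{i\})\,[\mathcal P].$$

*(E3) Make $L$ dead, and impose $(g''+zf)(p_i)=0$ for $i\in I$.* We deform as in (T2). The outcome has type (Tl) for $g'$, and afterwards type (Ev) for $g''$. The total class is
$$\tau\sum_k(e-k)\,C_{e-1}(s-1,k+1)\,\Phi_e(k,I)\,[\mathcal P].$$

These outcomes are distinguished by the limit of $L|_\ell$. It vanishes at none of the $p_i$ with $i\in I$ in (E1), at exactly one of them in (E2), and identically in (E3). The classes add up to $\Phi_e(s,I)[\mathcal P]$, by (4).

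**Type (Pt).** The equation is
$$L(p)g'(p)+\epsilon g''(p)=0.$$

The first outcome is $g'(p)=0$. If $L$ does not occur in it, we may assume that $L(p)\ne0$. If $L$ is attached to another point, then $L(p)\ne0$ automatically. So its solutions persist. The total class is $(e-1)\sigma[\mathcal P]$.

The other outcomes come from the equation $L(p)=0$. For these, we may assume that $g'$ and $g''$ vanish at none of the points of the solution. By (b), there are two possibilities.

- *$L$ does not occur in $\mathcal P$.* We attach $L$ to $p$. The class is $\sigma[\mathcal P]$.

- *$L$ is attached to an auxiliary point $p'$.* Let $b$ be the number of letters attached to $p'$. The equations $L(p)=L(p')=0$ give two outcomes: either we identify $p$ with $p'$, or we make $L$ dead and keep both points. Near a solution of either outcome, the system at $\epsilon=0$ is equivalent to that outcome. After deformation, $L(p')=0$ and $L(p)=-\epsilon g''(p)/g'(p)\ne0$. So $p\ne p'$ and $L|_\ell\ne0$, as required. By (1), we have $\sigma_b+\tau\sigma_{b-2}=\sigma\sigma_{b-1}$, so the two classes add up to $\sigma[\mathcal P]$.

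The limits distinguish all these outcomes, and the total class is $e\sigma[\mathcal P]$.

**Type (Sp).** The only outcome is the requirement that $g'$ be split. Either $L$ is attached to a point, and is then nonzero on $\ell$, or we may assume that it is nonzero on $\ell$. The datum $g'$ occurs in no equation, so we may assume that it does not vanish at the zero of $L$. Then $Lg'$ is split, and so is $g$ for small $\epsilon$.

Only finitely many solutions are involved in all, so one sufficiently small value of $\epsilon$ works for the whole family. This completes the induction. ∎

### 4.3. Proof of the main theorems

*Proof of Theorem 1.1.* For each $j$, introduce a list $\mathbf L_j$ of $d_j+1$ letters, these lists being disjoint. Let $u_j$ be the product of the letters of $\mathbf L_j$, and let $h_j$ be the form of degree $-1$, so that $h_j=0$. Consider the problem $\mathcal P$ given by
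$$(F_j+u_jh_j)(p_i)=0\qquad(1\le j\le c,\ i\in I_j).$$
Its linear part is empty, and its solutions are reduced isolated $K$-points of $Z(F)$. It is adapted to $(F_j,\mathbf L_j)$ for every $j$, with $e=d_j$ and $s=d_j+1$. Its type for $F_j$ is (Ev), or (Id) when $|I_j|=d_j+1$.

Apply Proposition 4.1 to $F_1$, then to $F_2$ in all the resulting problems, and so on. Eliminating one $F_j$ does not affect adaptedness for the later ones. We obtain a reduction of $\mathcal P$ to a family of linear problems, whose classes add up to
$$\prod_j\Phi_{d_j}(d_j+1,I_j).$$
By Propositions 3.2 and 2.3, the letters can be chosen so that these linear problems have at least $N$ solutions in total.

Hence some $F\in V(K)$ has at least $N$ reduced isolated $K$-points in $Z(F)$. They persist on a neighbourhood of $F$. This neighbourhood meets the Zariski open set on which $Z(F)$ is finite and reduced of degree $N$. On the intersection, these $N$ points are all of $Z(F)$. ∎

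*Proof of Theorem 1.3.* Take $I_j=\{1,\dots,m\}$ for the equations of $X$. Encode the Schubert conditions by further linear equations and marked points, as in Remark 1.2. The hypothesis on the codimension is exactly the dimension condition of Theorem 1.1.

For general data, $X$ is smooth, the flags are general, and the points $p_1,\dots,p_m$ of each solution are distinct. Moreover, no $(m+1)$-secant line satisfies the Schubert conditions. Indeed, since $m+1\le d_j+1$ for all $j$, the corresponding problem is again defined by a globally generated bundle, and its expected dimension is $1-c<0$. So the solutions are the required lines, each with an ordering of its $m$ points of intersection with $X$. Theorem 1.1 for $K=\mathbb R$ gives the first assertion.

For the last assertion, apply Theorem 1.1 to $\mathbb R$ and to each $\mathbb Q_p$ with $p\in S$. By weak approximation in the vector space $V$, there is a general point of $V(\mathbb Q)$ lying in all the resulting open sets. ∎
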